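\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Sig}{\boldsymbol\Sigma^1_2}
\newcommand{\Pii}{\boldsymbol\Pi^1_2}
\newcommand{\rest}{{\restriction}}

\begin{document}\sloppy

\title[Discontinuity sets of linearly continuous functions]{Discontinuity sets of linearly continuous functions: $\Sigma^1_2$-completeness and a sharp smoothness threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
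In 1945 Kronrod asked for a description of the discontinuity sets of functions that are continuous on every line. We determine the exact complexity of this problem: for every $n\ge2$, the compact discontinuity sets of such functions on $\IR^n$ form a $\Sig$-complete family. Hence they cannot be characterized by a Borel, analytic or coanalytic condition, nor as countable unions of compact sets satisfying a Borel condition. The same holds for functions continuous on all $k$-dimensional affine subspaces, $1\le k<n$. We also find the order of smoothness at which the problem acquires a simple answer. A subset of a $C^n$-hypersurface in $\IR^n$ is the discontinuity set of a linearly continuous function if and only if it is an $F_\sigma$-set that is meager in the hypersurface. In every dimension this fails for some $n$ times differentiable hypersurface.
\end{abstract}
\maketitle

\section{Introduction}

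A function $f:\IR^n\to\IR$ is {\em linearly continuous} if it is continuous on each affine line, and {\em separately continuous} if this is required only for lines in the coordinate directions. It has been known since the nineteenth century that neither property implies continuity, and much of the subsequent work concerns the possible shape of the set $D(f)$ of discontinuity points; see the survey \cite{CM}. Throughout the paper $n\ge2$.

For separate continuity the answer was found by Kershner \cite{Ker} in 1943: the sets $D(f)$ are exactly the $F_\sigma$-sets with meager projections onto all coordinate hyperplanes. Two years later Kronrod posed, in the plane, the corresponding problem for linear continuity (see \cite{CM,Z22}). Denote by $\D_n$ the family of the sets $D(f)$ of linearly continuous functions $f:\IR^n\to\IR$. Slobodnik \cite{Slo} showed that each member of $\D_n$ is a countable union of compact nowhere dense subsets of Lipschitz hypersurfaces. Ciesielski and Glatzer gave sufficient conditions in \cite{CG1}, and in \cite{CG2} they characterized $\D_2$ by means of the topology of the space of lines.

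A characterization in all dimensions is due to Banakh and Maslyuchenko \cite{BM}. In their terminology,
\begin{itemize}
\item $L\subset\IR^n$ is an {\em $\ell$-neighborhood} of $F\subset \IR^n$ if every ray starting in $F$ has a non-degenerate initial segment in $L$;
\item $F$ is {\em $\ell$-miserable} if it has a closed $\ell$-neighborhood $L$ with $F\subset\overline{\IR^n\setminus L}$;
\item $f:\IR^n\to\IR$ is {\em quasi-continuous} if for each open $W\subset\IR$ the interior of $f^{-1}(W)$ is dense in $f^{-1}(W)$.
\end{itemize}
We shall use the following consequences of Theorems 1.1, 1.3 and 1.5 of \cite{BM}. The statement on the Baire class was obtained independently by Zaj\'\i\v cek \cite{Z19}.
\begin{itemize}
\item[(BM1)] Every linearly continuous $f:\IR^n\to\IR$ is quasi-continuous and of the first Baire class.
\item[(BM2)] A set belongs to $\D_n$ if and only if it is a countable union of closed $\ell$-miserable sets.
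\end{itemize}

Kershner's condition is read off from the set itself, whereas (BM2) asks for the existence of auxiliary sets $L$. Can they be eliminated? Zaj\'\i\v cek \cite{Z22} proved that Slobodnik's necessary conditions are not sufficient, and remarked that this supports the opinion that $\D_n$ has no characterization similar to Kershner's. Our main result confirms this opinion in a strong form.

We treat a more general class, studied in \cite{CG2}, where its discontinuity sets were characterized for $k\ge n/2$. Call $f:\IR^n\to\IR$ {\em $k$-continuous} if it is continuous on every $k$-flat, that is, on every affine subspace of dimension $k$. Let $\D_{n,k}$ be the family of discontinuity sets of such functions, so that $\D_{n,1}=\D_n$. Let $\K(\IR^n)$ be the Polish space of non-empty compact subsets of $\IR^n$ with the Hausdorff metric. Recall \cite{Kechris} that a subset of a Polish space is
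\begin{itemize}
\item a {\em $\Sig$-set} if it is a projection of a coanalytic set;
\item a {\em $\Pii$-set} if its complement is a $\Sig$-set;
\item {\em $\Sig$-complete} if it is a $\Sig$-set and every $\Sig$-subset of $\w^\w$ is its preimage under a continuous map.
\end{itemize}
All analytic and all coanalytic sets are $\Pii$, while no $\Sig$-complete set is.

\begin{thm}\label{t:main}
For $1\le k<n$, the set $\D_{n,k}\cap\K(\IR^n)$ is $\Sig$-complete in $\K(\IR^n)$.
\end{thm}

For comparison, Kershner's condition defines a $G_\delta$-subset of $\K(\IR^n)$. The condition in (BM2) is $\Sig$, so its logical form is the simplest possible. Descriptions by countable decompositions into geometrically defined pieces are also excluded. A family of compact sets is {\em hereditary} if it contains all non-empty compact subsets of its members.

\begin{cor}\label{c:nobase}
Let $1\le k<n$ and let $\mathcal P\subset\K(\IR^n)$ be either an analytic family or a hereditary $\Pii$-family. Then $\D_{n,k}$ is neither the family of countable unions of members of $\mathcal P$, nor the family of $F_\sigma$-subsets of such unions.
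\end{cor}

Both statements are derived in Section~\ref{s:main} from a geometric coding of trees. By a {\em tree} we mean a non-empty set $T$ of pairs $(\xi,\eta)\in\bigcup_{m\in\w}(2^m\times\w^m)$ that is closed under taking initial segments. Trees form a Polish space $\Tr$ in the product topology. We write $[T]\subset2^\w\times\w^\w$ for the set of infinite branches of $T$, and $\pr[T]$ for its projection to $2^\w$.

\begin{thm}\label{t:tree}
There is a continuous map $\Tr\to\K(\IR^2)$, $T\mapsto K_T$, such that each $K_T$ is the graph of a Lipschitz function on a compact nowhere dense subset of $\IR$, and for $1\le k<n$ the following conditions on the set $F_T=K_T\times[0,1]^{n-k-1}\times\{0\}^{k-1}\subset\IR^n$ are equivalent:
\begin{enumerate}
\item $F_T\in\D_{n,k}$;
\item $F_T$ is contained in a member of $\D_{n,k}$;
\item $\pr[T]\ne2^\w$.
\end{enumerate}
\end{thm}

Theorem~\ref{t:tree} is proved in Section~\ref{s:tree}. For $k=1$ it shows that the full complexity is present already among nowhere dense subsets of Lipschitz hypersurfaces.

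We now ask how smooth a hypersurface must be for this complexity to disappear. Compact nowhere dense subsets of convex hypersurfaces belong to $\D_n$; see \cite{CG1} and \cite[Theorem 1.6]{BM}. Ciesielski and Glatzer \cite{CG1} proved the same for graphs of $C^2$-functions in the plane. Zaj\'\i\v cek \cite{Z22} found a planar counterexample of class $C^1$, and Ciesielski and Rodr\'\i guez-Vidanes \cite{CR} found a twice differentiable one. For $n\ge3$, to our knowledge, not even $C^\infty$-smoothness was known to suffice. It turns out that the required number of continuous derivatives equals the dimension.

\begin{thm}\label{t:smooth}
Let $M\subset\IR^n$ be an embedded hypersurface of class $C^n$. A set $E\subset M$ belongs to $\D_n$ if and only if it is of type $F_\sigma$ in $\IR^n$ and meager in $M$.
\end{thm}

\begin{thm}\label{t:sharp}
There are an $n$ times differentiable function $g:\IR^{n-1}\to\IR$ with locally bounded $n$-th derivative and a compact nowhere dense subset of its graph which is not contained in any member of $\D_n$.
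\end{thm}

In particular, the $C^2$-theorem of \cite{CG1} fails in every dimension $n\ge3$. Theorems~\ref{t:smooth} and \ref{t:sharp} are proved in Sections~\ref{s:smooth} and \ref{s:sharp}. The first of them rests on a result of Sard type, proved in Section~\ref{s:contact}. A line has {\em contact of order $n$} with the graph of $g\in C^n(\IR^{n-1})$ if it has the form $(x,g(x))+\IR\cdot(v,\partial_vg(x))$, where $|v|=1$ and $\partial_v^jg(x)=0$ for $2\le j\le n$.

\begin{thm}\label{t:contact}
For every $g\in C^n(\IR^{n-1})$, the union of all lines having contact of order $n$ with the graph of $g$ has Lebesgue measure zero in $\IR^n$.
\end{thm}

Below, $\IN=\{1,2,\dots\}$, and $B(x,r)$ and $\bar B(x,r)$ denote open and closed Euclidean balls. A {\em portion} of a set is a non-empty relatively open subset of it.

\section{Proof of Theorem~\ref{t:tree}}\label{s:tree}

We start with a local variant of the necessity part of (BM2), which will be used again in Section~\ref{s:sharp}.

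\begin{lem}\label{l:portion}
Let $f:\IR^n\to\IR$ be linearly continuous and let $F\subset D(f)$ be a non-empty compact set. Then there are a portion $U$ of $F$, an open set $H\subset\IR^n$ with $U\subset\overline H$, and $\delta>0$ such that $|f(p)-f(z)|>\delta$ for all $p\in H$ and $z\in U$.
\end{lem}

\begin{proof}
By the Baire theorem there are $\delta>0$ and a portion $U'$ of $F$ such that the oscillation of $f$ is at least $5\delta$ at every point of $U'$. By (BM1), the restriction $f\rest F$ has a continuity point $z_0\in U'$. So $|f-f(z_0)|<\delta$ on a portion $U\subset U'$. The bound on the oscillation shows that $U$ lies in the closure of $\{p\in\IR^n:|f(p)-f(z_0)|>2\delta\}$. By quasi-continuity, the interior $H$ of this set has the same closure.
\end{proof}

Together with $K_T$ we shall construct discs $B_j$ accumulating to $K_T$, each carrying a label $s_j\in2^\w$. The tree $T$ will prescribe which sequences of these discs can be met by one line.

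\subsection*{Admissible sets}
Fix a countable dense set $Y\subset\IR^2$ such that the coordinates of all its points form an algebraically independent family over $\IQ$. Then no three points of $Y$ are collinear, each line through two points of $Y$ has finite irrational slope, and three lines spanned by three disjoint pairs of points of $Y$ never have a common point.

Fix also a point $e\in Y$, an increasing sequence of finite sets $Q_i\supset\{0,2\}$ with union $\IQ$, and a sequence $(x_i,q_i,s_i)_{i\in\IN}$ which lists, infinitely many times each, all triples $(x,q,s)$ where $x\in Y$, $q\in\IQ\cap(-1,1)$ and $s\in2^\w$ is eventually zero. These choices do not depend on the tree.

Let $T$ be a tree. We say that a node $(\xi,\eta)\in T$ {\em witnesses} a finite set $\{j_1<\dots<j_m\}\subset\IN$ if it has length at least $m$ and
$$s_{j_l}\rest l=\xi\rest l\quad\text{and}\quad\eta(l-1)\le j_l\qquad\text{for }1\le l\le m.$$
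A finite set is {\em admissible} if it has a witness. (Bounding $\eta$ in this way, so that K\"onig's lemma applies, is a standard device of descriptive set theory.) The empty set is admissible. A witness of a set also witnesses its subsets, and each extension in $T$ of a witness is a witness. Whether a given set is admissible depends on only finitely many nodes.

\subsection*{The construction}
We define finite sets $X_0\subset X_1\subset\dots\subset Y$, points $b_i\in Y$ and radii $0<r_i<R_i\le2^{-i}$ for $i\in\IN$. We start from $X_0=Z_0=\{e\}$ and $r_0=1$, and use the notation
$$Z_i=X_i\cup\{b_i\},\quad K_i=\bigcup_{c\in X_i}\bar B(c,r_i),\quad B_i=\bar B(b_i,r_i),\quad B_i^*=\bar B(b_i,R_i).$$
The discs $\bar B(c,r_i)$, $c\in Z_i$, are called {\em $i$-discs}. For a line $\ell$ put
$$\sigma(\ell)=\{j\in\IN:\ell\cap B_j\ne\emptyset\}\quad\text{and}\quad\sigma_i(\ell)=\{j\in\sigma(\ell):j<i\}.$$
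Let $\ell(x,q)$ be the line through $x$ with slope $q$.

At step $i\in\IN$, let $x=x_i$ if $x_i\in X_{i-1}$, and $x=e$ otherwise. Condition (C5) below, for the earlier steps, gives $\sigma_i(\ell(x,0))=\sigma_i(\ell(x,2))=\emptyset$. Let $q=q_i$ if $\sigma_i(\ell(x,q_i))$ is admissible, and $q=0$ otherwise. In both cases $\sigma_i(\ell(x,q))$ is admissible. Choose five distinct points $a_i^1,a_i^2,a_i^3,y_i,b_i$ of $Y\cap B(x,r_{i-1})\setminus\{x\}$ so that
\begin{itemize}
\item[(C1)] each line $\ell$ through two of the five points has slope in $(-1,1)\cap(q-\frac1i,q+\frac1i)$ and satisfies $\sigma_i(\ell)\subset\sigma_i(\ell(x,q))$;
\item[(C2)] each line $\ell$ through $x$ and one of the five points has slope in $(1,3)$ and satisfies $\sigma_i(\ell)=\emptyset$.
\end{itemize}
The requirements on $\ell$ in (C1) and (C2) are open, since the finitely many discs $B_j$, $j<i$, are compact. To fulfil them, take $x'\in\ell(x,2)\setminus\{x\}$ close to $x$, take five points of $\ell(x',q)$ very close to $x'$, and move them slightly into $Y$.

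Put $X_i=X_{i-1}\cup\{a_i^1,a_i^2,a_i^3,y_i\}$. Choose first $R_i$ and then $r_i$ so small that
\begin{itemize}
\item[(C3)] the discs $\bar B(c,R_i)$, $c\in Z_i$, are pairwise disjoint subsets of $K_{i-1}$;
\item[(C4)] the conclusions of (C1) and (C2) hold for all lines meeting the $i$-discs centered at the two points in question;
\item[(C5)] no line meets three $i$-discs, and no line with slope in $Q_i$ meets two $i$-discs;
\item[(C6)] if $a^1,a^2,a^3\in X_i$ are distinct, $c^1,c^2,c^3\in Z_i\setminus\{a^1,a^2,a^3\}$, and a point $p\in K_0$ lies, for each $l\in\{1,2,3\}$, on a line through $a^l$ meeting $\bar B(c^l,r_i)$, then $c^1=c^2=c^3$ and $|p-c^1|<R_i$.
\end{itemize}
Only (C6) needs justification. If it fails for arbitrarily small $r_i$, then by compactness there are points $a^l,c^l$ as above and a common point $p$ of the three lines $a^lc^l$ for which the conclusion of (C6) fails. By the choice of $Y$, two of the points $c^l$ coincide, say $c^1=c^2$. The lines $a^1c^1$ and $a^2c^1$ are different, so $p=c^1$. Then $c^1$ lies on the line $a^3c^3$, which forces $c^3=c^1$. This is a contradiction.

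To make the construction definite, take at each step the first suitable quintuple in a fixed enumeration of $Y^5$, and the largest suitable powers of $\frac12$ as radii. Put
$$X=\bigcup_{i\in\w}X_i\quad\text{and}\quad K=K_T=\bigcap_{i\in\w}K_i=\overline X.$$
The set $X_i$ is a locally constant function of $T$, and its Hausdorff distance from $K_T$ is at most $2^{-i}$. Hence $T\mapsto K_T$ is continuous. By (C3) we have $B_j^*\subset K_{j-1}\setminus K_j$. So the discs $B_j^*$ are pairwise disjoint, miss $K$, and accumulate only at points of $K$. In particular, for each $p\in\IR^2$ the set $J(p)=\{j:p\in B_j^*\}$ has at most one element.

If two different $i$-discs lie in the same $(i-1)$-disc, then their centers are among the six points appearing in (C1) and (C2). Therefore (C4) gives:
\begin{itemize}
\item[$(*)$] if a line $\ell$ meets two different $i$-discs lying in the same $(i-1)$-disc, then its slope is in $(-1,3)$ and $\sigma_i(\ell)$ is admissible.
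\end{itemize}
This applies, for a suitable $i$, to every line through two points of $K$. Thus $K$ is the graph of a Lipschitz function. Its domain is nowhere dense because $K$ is totally disconnected.

\begin{lem}\label{l:lines}
If $\sigma(\ell)$ is infinite, then all its finite subsets are admissible.
\end{lem}

\begin{proof}
Given $N\in\IN$, there are $j,j'\in\sigma(\ell)$ with $N<j<j'$ such that $B_j$ and $B_{j'}$ lie in the same $N$-disc. They lie in different $j$-discs. Let $i>N$ be the least number for which they lie in different $i$-discs. Then $\sigma_i(\ell)$ is admissible by $(*)$, and it contains $\sigma(\ell)\cap[1,N]$.
\end{proof}

\begin{lem}\label{l:rational}
Let $x\in K$ and $q\in\IQ$. Then $\sigma(\ell(x,q))$ is finite and contains $\sigma(\ell(x',q))$ for all $x'\in K$ sufficiently close to $x$. Moreover, $\sigma(\ell(x,0))=\emptyset$.
\end{lem}

\begin{proof}
If $q\in Q_j$, then by (C5) no line of slope $q$ meets both $K$ and $B_j$. This leaves only finitely many of the compact discs $B_j$, and none if $q=0$.
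\end{proof}

The next lemma explains the role of the points $a_i^l$: every point of $\IR^2\setminus K$ near $y_i$ is visible from one of them along a line that meets no unwanted discs.

\begin{lem}\label{l:view}
Let $x\in X$, $q\in\IQ\cap(-1,1)$ and $\e>0$, and assume that $\sigma(\ell(x,q))$ is admissible. Then there is an open disc $G\subset B(x,\e)$, centered at a point of $X$, with the following property. For every $p\in G\setminus K$ there is $a\in X\cap B(x,\e)$ such that the slope of the line $ap$ is in $(q-\e,q+\e)$, and
$$\sigma(\ell)\subset\sigma(\ell(x,q))\cup J(p)$$
for all lines $\ell$ through $a$ that are sufficiently close to the line $ap$.
\end{lem}

\begin{proof}
Choose $i$ with $(x_i,q_i)=(x,q)$, $x\in X_{i-1}$ and $\max\{r_{i-1},\frac1i\}<\e$. Then step $i$ is performed with the given $x$ and $q$. Let $G=B(y_i,r_i)$.

Consider a line $\ell$ that meets $G$ and passes through a point $a\in\{a_i^1,a_i^2,a_i^3\}$. By (C4), its slope is in $(-1,1)\cap(q-\e,q+\e)$ and $\sigma_i(\ell)\subset\sigma(\ell(x,q))$. Suppose that $\ell$ meets $B_j$ for some $j\ge i$. By (C5), $j>i$ and $B_j$ lies in $\overline G$ or in $\bar B(a,r_i)$. In the second case take the least $m>i$ with $B_j\not\subset\bar B(a,r_m)$. Then $m\le j$, and $\ell$ meets both $\bar B(a,r_m)$ and another $m$-disc inside $\bar B(a,r_{m-1})$. So step $m$ was performed at the point $a$, and the slope of $\ell$ exceeds $1$ by (C2) and (C4). This contradiction shows that $B_j\subset\overline G$.

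Now fix $p\in G\setminus K$. In view of the preceding paragraph, it is enough to show that one of the three lines $a_i^lp$ misses the compact set
$$O=\overline G\cap\Big(K\cup\bigcup_{j\notin J(p)}B_j\Big).$$
Suppose that each line $a_i^lp$ contains a point $z^l\in O$. If all three points $z^l$ are in $K$, then for every $m>i$ they lie in $m$-discs with centers in $X_m\cap\overline G$. By (C6), $\dist(p,K)<R_m$ for all $m>i$, which is impossible. Otherwise let $j$ be the least index such that $B_j$ contains one of the points $z^l$. Then $j>i$ and $j\notin J(p)$. All three points lie in $j$-discs with centers in $\overline G$, and one of these centers is $b_j$. Now (C6) gives $p\in B_j^*$, contrary to $j\notin J(p)$.
\end{proof}

In the two remaining lemmas we write points of $\IR^n$ as $(x,u,w)\in\IR^2\times\IR^{n-k-1}\times\IR^{k-1}$ and put $\pi(x,u,w)=x$. Factors of dimension zero are to be ignored.

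\begin{lem}\label{l:good}
If $\pr[T]\ne2^\w$, then $F_T\in\D_{n,k}$.
\end{lem}

\begin{proof}
Fix $\alpha\in2^\w\setminus\pr[T]$. Choose $\Lambda\subset\IN$ such that each $x\in X$ equals $x_j$ for infinitely many $j\in\Lambda$, and $s_j\to\alpha$ as $j\to\infty$ in $\Lambda$. The set of cluster points of $(b_j)_{j\in\Lambda}$ is then exactly $K$.

We claim that $\sigma(\ell)\cap\Lambda$ is finite for each line $\ell$. Otherwise enumerate it as $j_1<j_2<\cdots$. By Lemma~\ref{l:lines}, for every $m$ some node of length $m$ witnesses $\{j_1,\dots,j_m\}$. All such nodes form an infinite finitely branching subtree of $T$. By K\"onig's lemma it has a branch $(\beta,\gamma)\in[T]$. Since $s_{j_l}\rest l=\beta\rest l$ for all $l$, we get $\beta=\alpha$, a contradiction.

For $j\in\Lambda$ let $W_j=\prod_{l=1}^{k-1}[r_j^{2l},2r_j^{2l}]$, let $w_j$ be the center of $W_j$, and put
$$C_j=\bar B(b_j,\tfrac12r_j)\times[-r_j,1+r_j]^{n-k-1}\times W_j.$$
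Take a continuous function $f_j:\IR^n\to[0,1]$ that vanishes outside $C_j$ and equals $1$ on $\{b_j\}\times[0,1]^{n-k-1}\times\{w_j\}$, and let $f=\sum_{j\in\Lambda}f_j$. The sets $C_j$ are pairwise disjoint, miss $F_T$, and form a locally finite family in $\IR^n\setminus F_T$. Also $F_T\subset\overline{f^{-1}(1)}$. Hence $D(f)=F_T$.

To see that $f$ is $k$-continuous, we show that each $k$-flat meets only finitely many sets $C_j$. The projection of the flat to $\IR^2\times\IR^{k-1}$ has dimension at most $k$. So the flat lies in a hyperplane of the form $\{(x,u,w):\lambda(x)+\langle\nu,w\rangle=0\}$, where $\lambda$ is an affine function. If $\lambda$ is constant, then $\nu\ne0$, and for large $j$ the sum $\lambda+\langle\nu,w\rangle$ has no zero in $W_j$, since its first non-zero term dominates the others. If $\lambda$ is not constant and the flat meets $C_j$, then the line $\ell=\lambda^{-1}(0)$ passes within $\frac12r_j+O(r_j^2)$ of $b_j$. For large $j$ this implies that $j$ belongs to the finite set $\sigma(\ell)\cap\Lambda$.
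\end{proof}

\begin{lem}\label{l:bad}
If $\pr[T]=2^\w$, then $F_T$ is not contained in any member of $\D_{n,k}$.
\end{lem}

\begin{proof}
Suppose that $F_T\subset D(f)$ for a $k$-continuous function $f$, and take $U$, $H$ and $\delta$ from Lemma~\ref{l:portion}. Removing a closed nowhere dense set from $H$, we may assume that $\pi(H)\cap K=\emptyset$. We shall find a $k$-flat in which a sequence of points of $H$ converges to a point of $U$. This will contradict the continuity of $f$ on that flat.

For $p\in\IR^2$ let $s(p)=s_j$ if $p\in B_j^*$, and let $s(p)$ be the zero sequence if $J(p)=\emptyset$. For $\tau\in T$ let $A_\tau$ be the set of all $z\in U$ for which there are a branch $(\alpha,\gamma)\in[T]$ extending $\tau$ and points $z_m\in H$ such that $z_m\to z$ and $s(\pi(z_m))\to\alpha$. Since $U\subset\overline H$ and $\pr[T]$ is the whole compact space $2^\w$, the empty node satisfies $A_\emptyset=U$. Also, $A_\tau$ is the union of the sets $A_{\tau'}$ over the countably many immediate successors $\tau'$ of $\tau$.

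Call $(V,\tau,q)$ a {\em position} if $V$ is a portion of $U$, $\tau\in T$, $q\in\IQ\cap(-1,1)$, and
\begin{itemize}
\item[(a)] $A_\tau$ is non-meager in every portion of $V$;
\item[(b)] $\tau$ witnesses $\sigma(\ell(\pi(z),q))$ for every $z\in V$.
\end{itemize}
By Lemma~\ref{l:rational}, $(U,\emptyset,0)$ is a position.

\begin{claim}
For every position $(V,\tau,q)$ and every $\e>0$ there are a position $(V',\tau',q')$ with $\overline{V'}\subset V$, an open interval $I\ni q'$ with $\overline I\subset(q-\e,q+\e)$, and $t\in\IR$, $w\in\IR^{k-1}$ with $|t|,|w|<\e$, such that
$$z+\big((t,t\theta),0,w\big)\in H\quad\text{for all }z\in V'\text{ and }\theta\in I.$$
\end{claim}

To prove the Claim, use (a) to find an immediate successor $\tau'=(\xi,\eta)$ of $\tau$ such that $A_{\tau'}$ is non-meager in $V$. As $V$ is second-countable, it has a portion $V''$ such that $A_{\tau'}$ is non-meager in every portion of $V''$. Pick $(x,u,0)\in V''$ with $x\in X$ and $u\in(0,1)^{n-k-1}$. Decreasing $\e$, we may assume that $(q-\e,q+\e)\subset(-1,1)$ and
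$$\big(K\cap B(x,\e)\big)\times B(u,\e)\times\{0\}\subset V''.$$
By (b), $\tau$ witnesses the set $\sigma=\sigma(\ell(x,q))$. Let $G$ be the disc given by Lemma~\ref{l:view} for $x$, $q$ and $\e/2$. Let $N$ exceed all elements of $\sigma$ and all values of $\eta$.

The open set $\big(G\setminus\bigcup_{j\le N}B_j^*\big)\times B(u,\e)\times B(0,\e)$ meets $V''$, so it contains a point of $A_{\tau'}$. By the definition of $A_{\tau'}$, it also contains a point $(p,u',w)\in H$ such that $s(p)$ extends $\xi$. Then $\tau'$ witnesses $\sigma\cup J(p)$. Indeed, $\tau'$ witnesses $\sigma$ and is longer than $\tau$; and if $J(p)=\{j\}$, then $j>N$ and $s_j$ extends $\xi$.

Since $p\in G\setminus K$, Lemma~\ref{l:view} provides a point $a\in X\cap B(x,\e/2)$. We can choose $p'\in G$ close to $p$ so that $(p',u',w)\in H$, the line $ap'$ has a rational slope $q'\in(q-\e,q+\e)$, and $\sigma(\ell(a,q'))\subset\sigma\cup J(p)$. Write $p'=a+(t,tq')$ and note that $|t|<\e$. Let $V'\subset V''$ be a sufficiently small open neighborhood of $(a,u',0)$ in $F_T$, and let $I$ be a sufficiently small open interval around $q'$. Then (a) holds for $(V',\tau',q')$ by the choice of $V''$, and (b) holds by Lemma~\ref{l:rational}. The last assertion of the Claim holds because $H$ is open. This proves the Claim.

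Start from $(U,\emptyset,0)$ and the interval $(-1,1)$, and apply the Claim repeatedly. At the $m$-th application take $\e\le\frac1m$ so small that the $\e$-neighborhood of the current slope lies in the current interval. We obtain portions $V_m$, intervals $I_m$ and $t_m,w_m\to0$, where $\overline{V_{m+1}}\subset V_m$ and $\overline{I_{m+1}}\subset I_m$. By compactness there are $z\in\bigcap_mV_m\subset U$ and $\theta\in\bigcap_mI_m$. The points $z+((t_m,t_m\theta),0,w_m)$ belong to $H$ and converge to $z$ within the $k$-flat
$$\big\{z+\big((t,t\theta),0,w\big):t\in\IR,\ w\in\IR^{k-1}\big\},$$
which is the required contradiction.
\end{proof}

Lemmas~\ref{l:good} and \ref{l:bad} give the implications $(3)\Rightarrow(1)$ and $(2)\Rightarrow(3)$ of Theorem~\ref{t:tree}, and $(1)\Rightarrow(2)$ is trivial.

\section{Proof of Theorem~\ref{t:main} and Corollary~\ref{c:nobase}}\label{s:main}

Theorem~\ref{t:main} follows from Theorem~\ref{t:tree} and the next two lemmas, the first of which is standard.

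\begin{lem}\label{l:complete}
Every $\Sig$-set $S\subset\w^\w$ is the preimage of $\mathcal T=\{T\in\Tr:\pr[T]\ne2^\w\}$ under a continuous map.
\end{lem}

\begin{proof}
Since uncountable Polish spaces are Borel isomorphic, we can write $S=\{\zeta:\exists\alpha\in2^\w\ (\zeta,\alpha)\notin A\}$ for an analytic set $A\subset\w^\w\times2^\w$. The set $A$ is the projection of a closed set $C\subset\w^\w\times2^\w\times\w^\w$. Let $T(\zeta)$ consist of the empty node and of all $(\xi,\eta)\in2^m\times\w^m$, $m\in\IN$, such that some point of $C$ extends $(\zeta\rest m,\xi,\eta)$. The map $\zeta\mapsto T(\zeta)$ is continuous, and $\pr[T(\zeta)]=\{\alpha:(\zeta,\alpha)\in A\}$.
\end{proof}

\begin{lem}
The set $\D_{n,k}\cap\K(\IR^n)$ is $\Sig$.
\end{lem}

\begin{proof}
Give $C(\IR^n)$ the Polish topology of locally uniform convergence. Let $\mathcal S\subset C(\IR^n)^\w$ be the set of sequences converging pointwise to a $k$-continuous function. By (BM1), every $k$-continuous function is such a limit. A sequence $(f_m)$ belongs to $\mathcal S$ if and only if it converges at every point and
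$$\lim_i\lim_mf_m(z_i)=\lim_mf_m(z_0)$$
for every sequence $(z_i)_{i\in\w}$ that converges to $z_0$ and has affine hull of dimension at most $k$. These are Borel conditions preceded by universal quantifiers over Polish spaces. So $\mathcal S$ is coanalytic.

Let $(f_m)\in\mathcal S$ and $f=\lim_mf_m$. Quasi-continuity gives $f(V)\subset\overline{f(V\cap\IQ^n)}$ for each open $V\subset\IR^n$. Hence $z\in D(f)$ if and only if the oscillation of $f\rest\IQ^n$ at $z$ is positive, and the latter is a Borel condition on $z$ and $(f_m)$. Therefore
$$\big\{(F,(f_m))\in\K(\IR^n)\times\mathcal S:\forall z\ \big(z\in F\Leftrightarrow z\in D(\lim\nolimits_mf_m)\big)\big\}$$
is coanalytic. Its projection to $\K(\IR^n)$ is $\D_{n,k}\cap\K(\IR^n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:nobase}]
Let $\mathcal I$ consist of all $F\in\K(\IR^n)$ that can be covered by countably many members of $\mathcal P$. If $\D_{n,k}$ had one of the two forms in the corollary, then Theorem~\ref{t:tree} would give $\mathcal T=\{T:F_T\in\mathcal I\}$. By Lemma~\ref{l:complete}, $\mathcal T$ is not $\Pii$. So it suffices to show that $\mathcal I$ is $\Pii$.

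The hereditary closure of an analytic family is analytic, so we may assume that $\mathcal P$ is hereditary and $\Pii$. Then $F\in\mathcal I$ if and only if every non-empty compact $F'\subset F$ meets a rational open ball $B$ with $\overline{F'\cap B}\in\mathcal P$. Necessity follows from the Baire theorem. For sufficiency, remove from $F$ all rational open balls $B$ such that $F\cap B$ is covered by countably many members of $\mathcal P$; the condition forces the remaining set to be empty. Since the maps $F'\mapsto\overline{F'\cap B}$ are Borel, the condition is $\Pii$.
\end{proof}

\section{Proof of Theorem~\ref{t:contact}}\label{s:contact}

Let $\mu$ be the Lebesgue measure on $\IR^n$. By a {\em slab} we mean a set
$$N=\{(x,y)\in\IR^{n-1}\times\IR:|x-c|\le r,\ |y-\psi(x)|\le\delta\},$$
where $\psi$ is a polynomial of degree at most $n$. For $\lambda\ge1$ put
$$N^\lambda=\{a+\lambda b:a,b\in\IR^n,\ a+[0,1]\cdot b\subset N\}.$$

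The following estimate comes from work on the Kakeya problem. It is a version of Zahl's lemma on extending tubes inside semialgebraic sets \cite[\S2.2]{Zahl}, and the use of a Jacobian that is polynomial along the lines goes back to Katz and Rogers \cite{KR}; see also \cite{BS,HRZ}. The bound in \cite{Zahl} loses a small power of the width of the tubes. We cannot afford this loss, so we give a proof.

\begin{lem}\label{l:slab}
There is a constant $C_n$ such that $\mu(N^\lambda)\le C_n\lambda^n\mu(N)$ for all slabs $N$ and all $\lambda\ge1$.
\end{lem}

\begin{proof}
Besides the Tarski--Seidenberg theorem, we use three standard facts \cite[Chapters 3, 6, 7]{vdD}. A semialgebraic family of non-empty sets has a semialgebraic selection. The number of connected components of the sets in a semialgebraic family is bounded. A semialgebraic map on a subset of $\IR^n$ is of class $C^1$ on an open subset of $\IR^n$ that has full measure in its domain.

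For each $z\in N^\lambda$ choose $b(z)\in\IR^n$ such that $z-sb(z)\in N$ for all $s\in[\lambda-1,\lambda]$. We make this choice semialgebraic jointly in $z$, $\lambda$, $c$, $r$, $\delta$ and the coefficients of $\psi$. Then each fiber of each of the maps
$$\Phi_s:N^\lambda\to N,\quad\Phi_s(z)=z-sb(z),\qquad s\in[\lambda-1,\lambda],$$
has at most $m_n$ components, where $m_n$ depends only on $n$.

Let $\Omega\subset N^\lambda$ be an open set of full measure on which $b$ is $C^1$, and let $J(z,s)=\det(\mathrm{Id}-s\,b'(z))$ be the Jacobian of $\Phi_s$ at $z\in\Omega$. A point $z$ with $J(z,s)\ne0$ is isolated in its fiber. So the area formula yields
$$\int_\Omega|J(z,s)|\,dz\le m_n\,\mu(N)\quad\text{for }s\in[\lambda-1,\lambda].$$
For fixed $z$, the function $J(z,\cdot)$ is a polynomial of degree at most $n$ with $J(z,0)=1$. Lagrange interpolation at the points $\lambda-\frac in\in[0,\lambda]$, $0\le i\le n$, gives
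$$1\le(n\lambda)^n\sum_{i=0}^n\big|J(z,\lambda-\tfrac in)\big|.$$
Integrating over $\Omega$, we obtain the lemma with $C_n=(n+1)n^nm_n$.
\end{proof}

Now let $g\in C^n(\IR^{n-1})$. For a compact set $P\subset\IR^{n-1}$ and $R\ge1$, consider the compact set
$$S(P,R)=\big\{(x,g(x))+t(v,\partial_vg(x)):x\in P,\ |v|=1,\ 0\le t\le R,\ \partial_v^jg(x)=0\text{ for }2\le j\le n\big\}.$$
To prove Theorem~\ref{t:contact} it is enough to show that $\mu(S(P,R))=0$.

Fix $\e>0$. The $n$-th derivative of $g$ is uniformly continuous near $P$. So there is $\rho\in(0,1)$ such that for each $c\in P$ the Taylor polynomial $\psi_c$ of order $n$ of $g$ at $c$ satisfies $|g-\psi_c|\le\e\rho^n$ on $\bar B(c,2\rho)$. Cover $P$ by at most $C\rho^{1-n}$ balls $B(c,\rho)$ with $c\in P$. Here and below $C$ denotes constants depending only on $n$ and $P$. To each of these balls attach the slab
$$N_c=\{(x,y):|x-c|\le2\rho,\ |y-\psi_c(x)|\le2\e\rho^n\},$$
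whose measure is at most $C\e\rho^{2n-1}$.

Suppose that $x\in P\cap B(c,\rho)$ and $v$ are as in the definition of $S(P,R)$. Then $\psi_x(x+tv)=g(x)+t\partial_vg(x)$. For $0\le t\le\rho$, both $\psi_x(x+tv)$ and $\psi_c(x+tv)$ are within $\e\rho^n$ of $g(x+tv)$. So the point $(x,g(x))+t(v,\partial_vg(x))$ lies in $N_c$ for $0\le t\le\rho$, and hence in $N_c^{R/\rho}$ for $0\le t\le R$. By Lemma~\ref{l:slab},
$$\mu(S(P,R))\le C\rho^{1-n}\cdot(R/\rho)^n\cdot\e\rho^{2n-1}=CR^n\e.$$
Letting $\e\to0$ completes the proof.

\section{Proof of Theorem~\ref{t:smooth}}\label{s:smooth}

The next lemma combines Theorem~\ref{t:contact} with a variant of the cusp-shaped region used for convex surfaces in \cite[\S7]{BM}.

\begin{lem}\label{l:miser}
If $g\in C^n(\IR^{n-1})$ and $P\subset\IR^{n-1}$ is a non-empty compact nowhere dense set, then $F=\{(x,g(x)):x\in P\}$ is $\ell$-miserable.
\end{lem}

\begin{proof}
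By Theorem~\ref{t:contact}, the compact set $S=S(P,1)$ is nowhere dense. Put
$$G=\{(x,y):|y-g(x)|<\dist(x,P)^{n+1}\}\quad\text{and}\quad L=(\IR^n\setminus G)\cup S.$$
The set $G$ is open and contains the graph of $g$ over the dense set $\IR^{n-1}\setminus P$. Hence $L$ is closed and $F\subset\overline G=\overline{G\setminus S}=\overline{\IR^n\setminus L}$.

Consider a ray $(x,g(x))+t(v,w)$, $t\ge0$, with $x\in P$. If $v=0$, then it misses $G$. Otherwise assume that $|v|=1$ and let $\chi(t)=g(x+tv)-g(x)-tw$. If $\chi^{(j)}(0)=0$ for $1\le j\le n$, then the ray lies in $S$ for $0\le t\le1$. If not, then for small $t\ge0$ Taylor's formula gives $|\chi(t)|\ge t^{n+1}\ge\dist(x+tv,P)^{n+1}$, so an initial segment of the ray misses $G$. Thus $L$ is an $\ell$-neighborhood of $F$.
\end{proof}

The hypersurface $M$ is covered by countably many relatively open sets, each of which is the graph of a $C^n$-function over an open subset of a coordinate hyperplane. If $E\subset M$ belongs to $\D_n$, then by Kershner's theorem it is an $F_\sigma$-set with meager projections onto these hyperplanes. So $E$ is meager in $M$.

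Conversely, let $E$ be an $F_\sigma$-set that is meager in $M$. Write $E$ as a countable union of compact sets, each contained in one of these graphs. By the Baire theorem each of the compact sets is nowhere dense in its graph. Multiplying the defining function by a cut-off function, we may assume that it is defined on the whole hyperplane. Now Lemma~\ref{l:miser} and (BM2) show that $E\in\D_n$.

\section{Proof of Theorem~\ref{t:sharp}}\label{s:sharp}

Zaj\'\i\v cek's planar counterexample \cite{Z22}, generalized in \cite{CR}, is a Cantor set on a curve whose tangent lines cover neighborhoods of densely many of its points. We first do the same with Taylor polynomials of order $n-1$ in place of tangent lines. Then we lift the graphs of these polynomials to straight lines in $\IR^n$.

By \cite{KS}, there is a differentiable function $\varphi:\IR\to\IR$ with bounded derivative which is monotone on no interval. Thus $\varphi'$ takes both signs in every interval. Fix a function $h$ with $h^{(n-1)}=\varphi$, and let $h_t$ be its Taylor polynomial of order $n-1$ at $t$. For $A\subset\IR$ let $\Gamma(A)\subset\IR^2$ be the union of the graphs of the polynomials $h_t$, $t\in A$.

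\begin{lem}\label{l:seed}
Every non-empty open interval $I$ contains a compact interval $A$ and a point $\tau\notin A$ such that $\Gamma(A)$ is a neighborhood of $(\tau,h(\tau))$.
\end{lem}

\begin{proof}
Let $I_\pm$ be the set of those $\tau\in I$ for which $\pm(h(\tau)-h_t(\tau))>0$ for some $t\in I$ with $t<\tau$. Both sets are open. They are dense in $I$, because
$$h(\tau)-h_t(\tau)=\big(\tfrac1{n!}\varphi'(t)+o(1)\big)(\tau-t)^n\quad\text{as }\tau\to t.$$
Take $\tau\in I_+\cap I_-$ and corresponding points $t_+,t_-<\tau$, and let $A$ be the closed interval between $t_+$ and $t_-$. Every point $(\tau',y)$ near $(\tau,h(\tau))$ satisfies $h_{t_+}(\tau')<y<h_{t_-}(\tau')$, so it belongs to $\Gamma(A)$ by the intermediate value theorem.
\end{proof}

\begin{lem}\label{l:delete}
For any $a<b$ there is a non-empty open interval $J$ with $\overline J\subset(a,b)$ and the following property. If $t\in J$ and $\dist(\tau,[a,b])\ge n2^n(b-a)$, then $h_t(\tau)=h_{t'}(\tau)$ for some $t'\in[a,b]\setminus J$.
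\end{lem}

\begin{proof}
Choose $u<v$ in $(a,b)$ with $\varphi'(u)>0>\varphi'(v)$. The maximum of $\varphi$ on $[u,v]$ is attained at a point $t_1$ and exceeds $m=\max\{\varphi(u),\varphi(v)\}$. Let $(t_0,t_2)$ be the component of $\{\varphi>m\}$ containing $t_1$, and let $d=\varphi(t_1)-m$. Then $\varphi(t_0)=\varphi(t_2)=m$ and $m\le\varphi\le m+d$ on $[t_0,t_2]$. Let $J\subset(t_0,t_1)$ be a non-empty open interval on which $m+\frac d3<\varphi<m+\frac{2d}3$.

Fix $t\in J$ and $\tau$ with $\Delta=\dist(\tau,[a,b])\ge n2^n(b-a)$. The function $s\mapsto h_s(\tau)$ has the locally bounded derivative $\varphi'(s)(\tau-s)^{n-1}/(n-1)!$. So for $i\in\{1,2\}$ integration by parts gives
$$(n-1)!\,\big(h_{t_i}(\tau)-h_t(\tau)\big)=(\tau-t_i)^{n-1}\big(\varphi(t_i)-\varphi(t)\big)+(n-1)\int_t^{t_i}(\tau-s)^{n-2}\big(\varphi(s)-\varphi(t)\big)\,ds.$$
The first term on the right has absolute value at least $\frac13\Delta^{n-1}d$, and its signs for $i=1$ and $i=2$ are opposite. The second term has absolute value at most $(n-1)(2\Delta)^{n-2}(b-a)d<\frac14\Delta^{n-1}d$. Hence $h_t(\tau)$ lies between $h_{t_1}(\tau)$ and $h_{t_2}(\tau)$, and the required $t'$ exists in $[t_1,t_2]$.
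\end{proof}

\begin{lem}\label{l:cantor}
There is a non-empty compact nowhere dense set $P\subset\IR$ such that every open interval $I$ meeting $P$ contains a point $\tau\in P$ for which $\Gamma(P\cap I)$ is a neighborhood of $(\tau,h(\tau))$.
\end{lem}

\begin{proof}
Let $(I_i)_{i\in\IN}$ list all open intervals with rational endpoints. We construct sets $[0,1]=P_0\supset P_1\supset\cdots$, each a finite union of non-degenerate closed intervals. At each step we record at most one triple $(\tau,A,G)$, where $A$ is a compact interval and $G$ is a closed square centered at $(\tau,h(\tau))$ whose projection to the first axis misses $A$. Every triple recorded up to step $i$ will satisfy
\begin{equation}\label{e:inv}
\tau\in P_i\quad\text{and}\quad G\subset\Gamma(A\cap P_i).
\end{equation}

If $I_i\cap P_{i-1}=\emptyset$, let $P_i=P_{i-1}$. Otherwise $I_i\cap P_{i-1}$ contains an open interval $I'$. By Lemma~\ref{l:seed}, we can record a new triple with $A\cup\{\tau\}\subset I'$ and $G\subset\Gamma(A)$. Next choose $[a,b]\subset I'$ so that, for each triple recorded so far, $[a,b]$ contains neither $\tau$ nor an endpoint of $A$, and $n2^n(b-a)$ is less than the distance between $A$ and the projection of $G$. Let $P_i=P_{i-1}\setminus J$, where $J$ is given by Lemma~\ref{l:delete}. If $J$ meets one of the intervals $A$, then $[a,b]\subset A\cap P_{i-1}$, so Lemma~\ref{l:delete} shows that \eqref{e:inv} is preserved.

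The set $P=\bigcap_iP_i$ is compact and nowhere dense. By compactness, every recorded triple satisfies $\tau\in P$ and $G\subset\Gamma(A\cap P)$. If an open interval $I$ meets $P$, then so does some $I_i\subset I$, and the triple recorded at step $i$ provides the required point $\tau$.
\end{proof}

We can now prove Theorem~\ref{t:sharp}. Identify $\IR^n$ with the space of pairs $(t,y)$, where $t\in\IR$ and $y(\xi)=y_0+y_1\xi+\dots+y_{n-2}\xi^{n-2}$ is a polynomial. The hypersurface $M=\{(t,y):y(t)=h(t)\}$ is the graph of the function
$$y_0=g(t,y_1,\dots,y_{n-2})=h(t)-\sum_{j=1}^{n-2}y_jt^j,$$
which is $n$ times differentiable with locally bounded $n$-th derivative. With $P$ from Lemma~\ref{l:cantor}, let
$$M_P=\{(t,y)\in M:t\in P\}\quad\text{and}\quad F=\{(t,y)\in M_P:|y_j|\le1\text{ for }1\le j\le n-2\}.$$
The set $F$ is compact and nowhere dense in $M$. For $z=(t,y)\in M$ the polynomial $h_t-y$ vanishes at $t$. So there is a unique polynomial $w_z$ of degree at most $n-2$ with
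\begin{equation}\label{e:lift}
y(\xi)+(\xi-t)w_z(\xi)=h_t(\xi),
\end{equation}
and it depends continuously on $z$.

Suppose that $F\subset D(f)$ for a linearly continuous function $f$, and take $U$, $H$ and $\delta$ from Lemma~\ref{l:portion}. Shrinking $U$, we may assume that it is open in $M_P$. For $m\in\IN$ the set
$$U_m=\big\{z\in U:z+\theta\cdot(1,w_z)\in H\text{ for some }\theta\in(-\tfrac1m,\tfrac1m)\big\}$$
is open in $U$. We show that it is dense.

Fix $z^*=(t^*,y^*)\in U$ and a short open interval $I\ni t^*$. Let $\tau\in P\cap I$ be given by Lemma~\ref{l:cantor}. If $I$ is short enough, then the point $\big(\tau,\,y^*+h(\tau)-y^*(\tau)\big)$ of $M_P$ is close to $z^*$ and lies in $U\subset\overline H$. The continuous map $(t,y)\mapsto(t,y(t))$ sends this point to $(\tau,h(\tau))$. So arbitrarily close to it there is a point $(\tilde t,\tilde y)\in H$ such that $\tilde t\in I$ and $\tilde y(\tilde t)=h_t(\tilde t)$ for some $t\in P\cap I$. Define polynomials of degree at most $n-2$ by
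$$w(\xi)=\frac{h_t(\xi)-\tilde y(\xi)}{\xi-\tilde t}\quad\text{and}\quad y=\tilde y+(t-\tilde t)w.$$
Then $y(\xi)+(\xi-t)w(\xi)=h_t(\xi)$. Hence $z=(t,y)$ belongs to $M_P$, and $w_z=w$ by \eqref{e:lift}. Moreover,
$$z+(\tilde t-t)\cdot(1,w_z)=(\tilde t,\tilde y)\in H.$$
As $I$ shrinks to $t^*$, we can arrange that $(\tilde t,\tilde y)\to z^*$. Then $\tilde t-t\to0$ and the coefficients of $w$ stay bounded, so $z\to z^*$ and eventually $z\in U_m$. Thus $U_m$ is dense in $U$.

By the Baire theorem there is $z\in\bigcap_mU_m$. The line $z+\IR\cdot(1,w_z)$ contains points of $H$ converging to $z$, and at these points $f$ differs from $f(z)$ by more than $\delta$. This contradicts the linear continuity of $f$ and completes the proof.

\end{document}
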